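# The Horn Problem for Persistence Barcodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which triples of finite barcodes occur in a short exact sequence of persistence modules. Over any field, a triple occurs if and only if it is the boundary of a *hive*, a three-dimensional integer array with nonnegative partial sums. This describes every relation among the barcodes of the source, target, kernel, image and cokernel of a morphism. It also gives all linear inequalities that these barcodes satisfy, one family of which sharpens the induced matching theorem of Bauer and Lesnick.

We then show that the problem is universal: every bounded system of linear equations with coefficients 0 and 1 is encoded by a triple of barcodes. As a consequence, the analogue of the Knutson–Tao saturation theorem fails, and the problem is NP-complete, although up to multiples it is solvable in polynomial time. We deduce that it is NP-complete to decide whether a structure constant of the Iwahori–Hecke algebra of the symmetric group is nonzero.

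## 1 Introduction

Persistent homology turns a filtered space into a persistence module, and records that module by its barcode, a multiset of intervals; see [1] for a survey. Much of the theory concerns the way several barcodes constrain one another. A comparison of two data sets gives a morphism of persistence modules. A subspace or a cover gives a long exact sequence. Both break up into short exact sequences, so the basic question is the following.

> Given barcodes $\kappa,\mu,\nu$, when is there an exact sequence $0\to K\to M\to Q\to 0$ in which $K,M,Q$ have barcodes $\kappa,\mu,\nu$?

If there is one, we call the triple $(\kappa,\mu,\nu)$ *realizable*.

**The Induced Matching Theorem.** Bauer and Lesnick [2] answered the question when only two of the barcodes are given: the bars of a submodule are obtained by shortening bars on the left, and those of a quotient by shortening bars on the right. From this they built a matching $\mathcal X_f$ of barcodes for each morphism $f$. Their induced matching theorem bounds the displacement of $\mathcal X_f$ by the longest bars of $\ker f$ and $\operatorname{coker} f$. It implies the algebraic stability theorem [7].

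The induced matching theorem is thus a necessary condition for realizability. Other necessary conditions have been found since, each with its own proof. They include the Wasserstein bounds of Skraba and Turner [23] and of Bubenik, Scott and Stanley [5], and the subadditivity theorem on which the coarse nodal count of Buhovsky et al. rests [6]. To our knowledge, no complete set of such conditions was known. One cannot find them by listing the indecomposable morphisms, since there are infinitely many as soon as the index set has five elements [14].

**The Classical Horn Problem.** A $\mathbb Z$-indexed persistence module is a graded module over a polynomial ring in one variable. Without the grading, barcodes become partitions, and our question becomes a form of Horn's problem on eigenvalues of sums of Hermitian matrices [15].

That problem has a celebrated solution. Three partitions fit into an exact sequence if and only if a Littlewood–Richardson coefficient is nonzero [18], that is, if and only if they bound a two-dimensional integer hive [20]. Up to multiples, the answer is given by linear inequalities [19]. The saturation theorem of Knutson and Tao [20] shows that multiples make no difference, so the problem is solvable in polynomial time [10].

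**Earlier Work on Flags.** Our proofs translate exact sequences into triples of flags. Intersections of two Schubert cells were decomposed into pieces by Deodhar [12], Curtis [9], and Shapiro, Shapiro and Vainshtein [22]. The intersection patterns of three complete flags are the three-dimensional permutation arrays of Eriksson and Linusson [13], and all of these are known to be realizable; see [3]. Our Proposition 3.4 is a form of this last fact for partial flags, stated in terms of linear inequalities. We give a direct proof. The linear form is what makes the applications possible.

### 1.1 Hives for Barcodes

Cutting a bar $[r,t)$ at a point $s$ gives an exact sequence of interval modules
$$0\to C[s,t)\to C[r,t)\to C[r,s)\to 0 .$$
A direct sum of such sequences is described by the number $x(r,s,t)\ge 0$ of cuts of each type. Most exact sequences are not of this form.

**The Hive Theorem.** Our main result, Theorem 3.2, says that all realizable triples are obtained by letting the integers $x(r,s,t)$ be negative, subject to one rule: *every initial partial sum along a coordinate direction is nonnegative.* The three barcodes are the full sums along the three directions.

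**The Horn Inequalities.** By duality we obtain all linear inequalities that hold for exact sequences (Theorem 4.1). They characterize the triples having a realizable multiple. As one application, we show that the whole rank invariant of the displacement of $\mathcal X_f$ is bounded by the rank invariants of $\ker f$ and $\operatorname{coker} f$, and that this is sharp (Theorem 4.3).

**Universality.** Here the analogy with the classical problem ends. Theorem 5.1 encodes an arbitrary bounded system of 0/1 equations in three barcodes, in a way that survives perturbation in the bottleneck distance. It is similar in spirit to the universality of three-way tables due to De Loera and Onn [11], but does not use that result. It has three consequences, proved in Section 6.

1. For every $k$, there is a triple whose $N$-fold multiple is realizable exactly when $k$ divides $N$.
2. Realizability is NP-complete.
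3. Nonvanishing of the structure constants of the Iwahori–Hecke algebra of the symmetric group is NP-complete.

Deciding whether one module embeds in another is NP-hard for two-parameter modules [4], and easy for one-parameter modules [2]. By the second item, it becomes NP-hard in one parameter once the quotient is prescribed.

## 2 Preliminaries

We fix a field $\mathbf k$ and write $[n]=\{1,\dots,n\}$.

### 2.1 Persistence Modules and Barcodes

**Persistence Modules.** A persistence module is a functor from $(\mathbb R,\le)$ to finite-dimensional $\mathbf k$-vector spaces. It is a direct sum of interval modules $C(I)$ [8], and the multiset of these intervals, called *bars*, is its *barcode*. Barcodes are finite unless we say otherwise. For a barcode $\mu$, we write $|\mu|$ for the number of bars, and $N\mu$ for the barcode with all multiplicities multiplied by $N$.

Two barcodes are at bottleneck distance less than $1/2$ if, for some $\delta<1/2$, there is a partial matching between them that moves endpoints by at most $\delta$ and leaves unmatched only bars of length at most $2\delta$.

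**Discretization.** The endpoints of finitely many finite barcodes cut $\mathbb R$ into finitely many intervals, on which the corresponding modules are constant. Number these intervals $1,\dots,n-1$ from left to right, and append a zero space. This identifies the modules with sequences $M_1\to\dots\to M_n=0$, and preserves morphisms and exactness.

In Sections 3 and 4 we work with such sequences. A barcode is then a function $\mu(r,t)$ on pairs $1\le r<t\le n$, giving the multiplicity of the bar $[r,t)$.

### 2.2 Flags

A *flag* $F$ in a finite-dimensional space $V$ is an increasing family of subspaces, indexed by a finite totally ordered set, whose last member is $V$. Repetitions are allowed. The predecessor of the first member is taken to be $0$.

Any two flags $F,G$ in $V$ have an *adapted basis*. This is a basis in which each vector has an $F$-level and a $G$-level, such that $F_r$ is spanned by the vectors of $F$-level at most $r$, and likewise for $G$. The *relative position* $\operatorname{pos}(F,G)$ is the matrix whose $(r,s)$ entry counts the basis vectors with levels $r$ and $s$. This entry is the mixed second difference of $\dim(F_r\cap G_s)$, so it does not depend on the basis.

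The following facts are read off from an adapted basis.

- Every nonnegative integer matrix is a relative position.
- If $F,G$ are indexed by $[n]$ and $G_t\subseteq F_t$ for all $t$, then $F/G$ is a persistence module with barcode $\operatorname{pos}(F,G)(r,s)$, $r<s$.
- A flag $F$ induces the flag $((F_r\cap U)+U')/U'$ on a subquotient $U/U'$. If $U'\subseteq U$ are members of $G$, then the relative position of the flags induced by $F$ and $G$ is the corresponding block of columns of $\operatorname{pos}(F,G)$.

## 3 The Hive Theorem

### 3.1 Hives

For an array $x:[n]^3\to\mathbb R$, define
$$S_1x(r,s,t)=\sum_{r'\le r}x(r',s,t),\quad S_2x(r,s,t)=\sum_{s'\le s}x(r,s',t),\quad S_3x(r,s,t)=\sum_{t'\le t}x(r,s,t').$$
We call $x$ *admissible* if all these partial sums are nonnegative. A *hive* is an admissible array that vanishes outside the tetrahedron
$$\Delta=\{(r,s,t)\in[n]^3\mid r\le s\le t\}.$$
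Its *boundary* is the triple $(\kappa,\mu,\nu)$ given by
$$\kappa(s,t)=\sum_r x(r,s,t),\qquad \mu(r,t)=\sum_s x(r,s,t),\qquad \nu(r,s)=\sum_t x(r,s,t),$$
for $s<t$, $r<t$ and $r<s$, respectively. The remaining line sums correspond to empty bars and are not recorded.

**Example 3.1.** Let $x$ equal $1$ at $(1,3,4)$, $(2,2,4)$ and $(2,3,3)$, equal $-1$ at $(2,3,4)$, and vanish elsewhere. Along each of the three lines through $(2,3,4)$, a $1$ precedes the $-1$, so $x$ is a hive. Its boundary is realized by
$$0\to C[2,4)\to C[1,4)\oplus C[2,3)\to C[1,3)\to 0 .$$
No nonnegative array has this boundary.

**Theorem 3.2 (Hive Theorem).** *A triple of barcodes is realizable over $\mathbf k$ if and only if it is the boundary of an integer hive. In particular, realizability does not depend on $\mathbf k$.*

### 3.2 Triples of Flags

The key step is the following construction of a subspace.

**Lemma 3.3.** *Let $F$ be a flag in $V$ indexed by $[n]$, and let $A\subseteq V$ be a subspace. Put $d_r=\dim F_r$ and $a_r=\dim(A\cap F_r)$. Suppose that integers $0=b_0,b_1,\dots,b_n$ satisfy*
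$$0\le b_r-b_{r-1}\le d_r-d_{r-1}\qquad\text{and}\qquad a_r+b_r\le d_r .$$
*Then there is a subspace $B\subseteq V$ with $A\cap B=0$ and $\dim(B\cap F_r)=b_r$ for all $r$.*

*Proof.* Starting from $B_0=0$, we construct subspaces $B_r\subseteq F_r$ of dimension $b_r$ with $B_r\cap F_{r-1}=B_{r-1}$ and $B_r\cap A=0$. Then $B=B_n$ has the required properties.

We obtain $B_r$ from $B_{r-1}$ by adding one vector at a time. Suppose that $U\subseteq F_r$ satisfies $U\cap F_{r-1}=B_{r-1}$, $U\cap A=0$ and $\dim U<b_r$. Then
$$\dim(U+F_{r-1})<b_r+d_{r-1}-b_{r-1}\le d_r,\qquad \dim\big(U+(A\cap F_r)\big)<b_r+a_r\le d_r .$$
Over any field, a vector space is not a union of two proper subspaces. So some $v\in F_r$ lies in neither of these two sums. The space $U+\mathbf kv$ again meets $F_{r-1}$ in $B_{r-1}$ and meets $A$ in $0$. ∎

For flags $F,G,H$ in $V$ indexed by $[n]$, their *array* is the unique $x:[n]^3\to\mathbb Z$ with
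$$\dim(F_r\cap G_s\cap H_t)=\sum_{r'\le r,\ s'\le s,\ t'\le t}x(r',s',t').\tag{1}$$

**Proposition 3.4.** *The array of three flags $F,G,H$ is admissible. Its line sums in the three directions are $\operatorname{pos}(G,H)$, $\operatorname{pos}(F,H)$ and $\operatorname{pos}(F,G)$. Conversely, every admissible integer array is the array of three flags over $\mathbf k$.*

*Proof.* By (1), $S_1x(r,\cdot,\cdot)$ is the relative position of the flags induced by $G$ and $H$ on $F_r$. So it is nonnegative, and for $r=n$ it equals $\operatorname{pos}(G,H)$. The other two directions are symmetric.

Conversely, let $x$ be admissible. Let $g(r,s,t)$ be the right side of (1), which is $0$ when an argument is $0$. The matrix $S_3x(\cdot,\cdot,n)$ is nonnegative, so it is the relative position of two flags $F,G$ in some space $V$. We construct subspaces $W(s,t)\subseteq V$ for $0\le s,t\le n$, increasing in $s$ and in $t$, such that

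(a) $\dim(F_r\cap W(s,t))=g(r,s,t)$ for all $r$;

(b) $W(s-1,t)\cap W(s,t-1)=W(s-1,t-1)$ for $s,t\ge1$.

Put $W(0,t)=0$ and $W(s,n)=G_s$. These satisfy (a). For $t=n,\dots,1$, and for $s=1,\dots,n$ in turn, we define $W(s,t-1)$ from the spaces
$$W(s-1,t-1)\subseteq W(s-1,t)\subseteq W(s,t),$$
which have already been constructed.

Give $W(s,t)/W(s-1,t-1)$ the flag induced by $F$, and let $A$ be the image of $W(s-1,t)$. If $W(s-1,t-1)\subseteq U\subseteq W(s,t)$, then the image of $U$ meets the $r$-th member of this flag in dimension $\dim(U\cap F_r)-g(r,s-1,t-1)$. In the notation of Lemma 3.3, we therefore have
$$d_r=g(r,s,t)-g(r,s-1,t-1),\qquad a_r=g(r,s-1,t)-g(r,s-1,t-1).$$
Put $b_r=g(r,s,t-1)-g(r,s-1,t-1)$. Then
$$\begin{aligned}b_r-b_{r-1}&=S_3x(r,s,t-1),\\ (d_r-d_{r-1})-(b_r-b_{r-1})&=S_2x(r,s,t),\\ d_r-a_r-b_r&=S_1x(r,s,t),\end{aligned}$$
where $S_3x(r,s,0)=0$. All three are nonnegative, so the lemma provides a subspace $B$. Its preimage $W(s,t-1)$ satisfies (a) and (b).

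Finally, put $H_t=W(n,t)$. By (b) and downward induction on $s+t$, we have $W(s,t)=G_s\cap H_t$. Now (a) says that $x$ is the array of $F,G,H$. ∎

### 3.3 Exact Sequences

*Proof of Theorem 3.2.* Suppose that $0\to K\to M\to Q\to0$ realizes $(\kappa,\mu,\nu)$. Extend each bar of $M$ to the right, so that it includes the index $n$. This gives a module $F$ with injective transition maps, and an epimorphism $F\to M$. Let $H$ be its kernel and let $G$ be the preimage of $K$. Since $M_n=0$, we may regard $F,G,H$ as flags in $V=F_n$. They satisfy
$$H_t\subseteq G_t\subseteq F_t,\qquad K\cong G/H,\qquad M\cong F/H,\qquad Q\cong F/G .$$
The function $\dim(F_r\cap G_s\cap H_t)$ is constant in $r$ for $r\ge s$, and constant in $s$ for $s\ge t$. So the array of the three flags vanishes outside $\Delta$. By Proposition 3.4 it is a hive with boundary $(\kappa,\mu,\nu)$.

Conversely, an integer hive is the array of three flags $F,G,H$, by Proposition 3.4. Since it vanishes outside $\Delta$, formula (1) gives $\dim(G_t\cap H_t)=\dim H_t$ and $\dim(F_t\cap G_t)=\dim G_t$. Hence $H_t\subseteq G_t\subseteq F_t$, and
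$$0\to G/H\to F/H\to F/G\to0$$
realizes the boundary of the hive. ∎

**Remark 3.5.** In the first half of the proof, $\dim V=|\mu|$ and $\operatorname{pos}(F,H)$ has zero diagonal. In particular, the entries of the hive are at most $4|\mu|$ in absolute value.

**Corollary 3.6 (Barcodes of a Morphism).** *Five barcodes $\kappa,\mu,\iota,\mu',\gamma$ are those of $\ker f$, $M$, $\operatorname{im}f$, $M'$, $\operatorname{coker}f$ for some morphism $f:M\to M'$ if and only if both $(\kappa,\mu,\iota)$ and $(\iota,\mu',\gamma)$ bound integer hives.*

*Proof.* A morphism gives two short exact sequences by factoring through its image. Conversely, two such sequences can be spliced along their terms with barcode $\iota$, which are isomorphic. ∎

The same splicing describes exact sequences of any finite length, with the barcodes of the images as further integer unknowns.

**Remark 3.7.** In characteristic $p>0$, the theorem also settles the case of infinite barcodes. A triple is realizable if and only if its restriction to each finite set $T\subset\mathbb R$ bounds an integer hive. Necessity is clear.

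For sufficiency, fix modules $K,M,Q$ over $\mathbb F_p$ with the given barcodes. The exact sequences $0\to K|_T\to M|_T\to Q|_T\to0$ form a nonempty finite set for each $T$. The inverse limit of these sets is therefore nonempty. An element of it is an exact sequence over $\mathbb R$, which we tensor with $\mathbf k$.

## 4 The Horn Inequalities

### 4.1 All Linear Inequalities

Let $\alpha,\beta,\gamma$ be real functions on the set of bars, extended by $0$ to the empty bars $[r,r)$. We ask when the inequality
$$\sum_{I\in\kappa}\alpha(I)+\sum_{I\in\mu}\beta(I)+\sum_{I\in\nu}\gamma(I)\ \ge\ 0\tag{2}$$
holds for all realizable triples. Define its *weight* to be the function on $\Delta$ given by
$$w(r,s,t)=\alpha[s,t)+\beta[r,t)+\gamma[r,s).$$
We call (2) a *Horn inequality* if $w=w_1+w_2+w_3$, where each $w_i:\Delta\to[0,\infty)$ is nonincreasing in the $i$-th variable.

**Theorem 4.1 (Horn Inequalities for Barcodes).** *An inequality (2) holds for all realizable triples if and only if it is a Horn inequality. Moreover, for a triple of barcodes the following are equivalent:*

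*(i) it satisfies all Horn inequalities;*

*(ii) it is the boundary of a real hive;*

*(iii) some positive integer multiple of it is realizable.*

*These conditions can be tested in polynomial time.*

*Proof.* The real hives form a rational polyhedral cone in $\mathbb R^\Delta$, defined by the inequalities $S_ix(p)\ge0$ for $p\in\Delta$. This cone is generated by its integer points. For the boundary of a hive $x$, the left side of (2) equals $\sum_{p\in\Delta}w(p)x(p)$. So by Theorem 3.2, inequality (2) holds for all realizable triples if and only if this linear form is nonnegative on the cone.

By Farkas' lemma, this means that $w$ is a nonnegative combination of the coefficient vectors of the forms $S_ix(p)$. For fixed $i$, these vectors are the indicator functions of the initial segments of the lines in $\Delta$ in direction $i$. Their nonnegative combinations are exactly the nonnegative functions that are nonincreasing in the $i$-th variable. This proves the first claim.The boundaries of real hives form a polyhedral cone, so (i) and (ii) are equivalent. A feasible rational linear system has a rational solution, and clearing denominators shows that (ii) and (iii) are equivalent. Finally, (ii) is a linear program with $O(n^3)$ variables and constraints. ∎

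We write $\mathbb 1[P]$ for the function that is $1$ where $P$ holds and $0$ elsewhere.

**Example 4.2.** Suppose that all bars are bounded, and label endpoints by their real positions. Let $\#_a$ count the bars of length greater than $a$. For $a,b\ge0$, the inequality
$$\#_{a+b}(\mu)\le \#_a(\nu)+\#_b(\kappa)$$
is the subadditivity of [6] for short exact sequences. Its weight is
$$\mathbb 1[s-r>a,\ t-s>b]+\mathbb 1[t-s>b,\ t-r\le a+b]+\mathbb 1[s-r>a,\ t-r\le a+b].$$
The three terms are nonincreasing in $r$, $s$ and $t$, respectively, so this is a Horn inequality.

### 4.2 A Sharp Induced Matching Theorem

We recall the construction of [2, Sections 4 and 5]. For an epimorphism $M\to Q$, match the bars of $M$ and $Q$ with a common left endpoint in order of decreasing length. Each bar of $Q$ is then matched to a bar containing it. Monomorphisms are treated dually. For $f:M\to M'$, the matching $\mathcal X_f$ is the composite of the matchings for $M\to\operatorname{im}f$ and $\operatorname{im}f\to M'$. If $(I,J)\in\mathcal X_f$, then the intermediate bar of $\operatorname{im}f$ is $I\cap J$.

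The *deleted barcode* of $f$ consists of the unmatched bars of $M$ and the nonempty intervals $I\setminus J$ for $(I,J)\in\mathcal X_f$. The *added barcode* consists of the unmatched bars of $M'$ and the nonempty intervals $J\setminus I$. For a barcode and $u\le v$, let $\operatorname{rk}(u,v)$ be the number of bars containing both $u$ and $v$.

**Theorem 4.3 (Rank Form of the Induced Matching Theorem).** *For all $u\le v$, the value $\operatorname{rk}(u,v)$ of the deleted barcode of $f$ is at most that of $\ker f$, and the value for the added barcode is at most that of $\operatorname{coker}f$. Some morphism with the same induced matching attains equality in both bounds for all $u\le v$.*

*Proof.* Let $(\kappa,\mu,\nu)$ be the barcodes of $\ker f$, $M$ and $\operatorname{im}f$. Among the bars starting at $r\le u$, let $m_r$ count those of $\mu$ that contain $v$, and let $q_r$ count those of $\nu$ that contain $u$. Bars are matched in order of length, so the bars of $M$ starting at $r$ contribute $\max(m_r-q_r,0)$ deleted intervals containing $u$ and $v$. Bars starting after $u$ contribute none.

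It therefore suffices to show, for every $R\subseteq[u]$, that
$$\operatorname{rk}_\kappa(u,v)-\sum_{r\in R}m_r+\sum_{r\in R}q_r\ \ge\ 0 .$$
The weight of this inequality is
$$\mathbb 1[s\le u,\ t>v]-\mathbb 1[r\in R,\ t>v]+\mathbb 1[r\in R,\ s>u],$$
which equals
$$\mathbb 1[r\notin R,\ s\le u,\ t>v]+\mathbb 1[r\in R,\ s>u,\ t\le v].$$
The first term is nonincreasing in $s$ and the second in $t$, so Theorem 4.1 applies. The bound for the cokernel follows by dualizing the modules and reversing the parameter.

For equality, take the direct sum of nonzero maps $C(I)\to C(J)$ over $(I,J)\in\mathcal X_f$, extended by zero on the unmatched summands. Its image has the same barcode as $\operatorname{im}f$, so it induces the same matching. Its kernel and cokernel have the deleted and added barcodes. ∎

**Remark 4.4.** If the transition maps of $\ker f$ of length $\epsilon$ vanish, then no deleted interval contains a segment $[u,u+\epsilon]$. With the dual statement, this is the induced matching theorem [2, Theorem 6.1] for finite barcodes. Integrating the bound for $\operatorname{rk}(u,u+\epsilon)$ over $u$ and $\epsilon$ bounds the $\ell^p$-norm of the lengths of the deleted intervals by that of the bars of $\ker f$. Bounds of this last kind are due to [5, 23].

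## 5 Universality

**Theorem 5.1 (Universality).** *Let $E_1,\dots,E_\ell$ be nonempty sets with union $[m]$, and let $c_e\in\{0,\dots,|E_e|\}$. One can construct in polynomial time a triple $(\kappa,\mu,\nu)$, with integer endpoints and $16\sum_e|E_e|$ bars in total, such that for every $N\ge1$ the following are equivalent:*

*(i) there is $z\in\{0,\dots,N\}^m$ with $\sum_{v\in E_e}z_v=Nc_e$ for all $e$;*

*(ii) the triple $(N\kappa,N\mu,N\nu)$ is realizable;*

*(iii) there is a short exact sequence of persistence modules whose barcodes, possibly infinite, are at bottleneck distance less than $1/2$ from $N\kappa$, $N\mu$, $N\nu$.*

We first encode quadrilaterals of flags by barcodes, and then encode linear systems by quadrilaterals.

### 5.1 Quadrilaterals of Flags

Let $I_A,I_B,I_C,I_D$ be finite totally ordered sets. A *quadrilateral* $P$ consists of nonnegative integer matrices $P_{AB},P_{CB},P_{CD},P_{AD}$, with rows and columns indexed as the subscripts indicate. We require the two matrices that share an index set to have the same marginal sums on it. We call $P$ *realizable* if these matrices are the relative positions of four flags $A,B,C,D$ in one vector space.

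Place the index sets on the real line as successive blocks of integers, in the order $I_A,I_C,I_B,I_D$. Leave a gap between $I_C$ and $I_B$, so that $\max I_C<\tau<\tau+1<\min I_B$ for some $\tau\in\mathbb Z+\frac12$. Define barcodes by the following table, and put $\mu=\mu'+\mu''$.

| barcode | bar | multiplicity |
|---|---|---|
| $\nu$ | $[a,b)$ | $P_{AB}(a,b)$ |
| $\kappa$ | $[c,d)$ | $P_{CD}(c,d)$ |
| $\mu'$ | $[a,d)$ | $P_{AD}(a,d)$ |
| $\mu''$ | $[c,b)$ | $P_{CB}(c,b)$ |

**Lemma 5.2.** *If $P$ is realizable, then so is $(\kappa,\mu,\nu)$. Conversely, if some short exact sequence has barcodes at bottleneck distance less than $1/2$ from $\kappa,\mu,\nu$, then $P$ is realizable.*

*Proof.* Suppose that $A,B,C,D$ realize $P$. For $t\in\mathbb R$, let $A_t$ be the member of $A$ with the largest index at most $t$, or $0$ if there is none. Do the same for the other flags. Then $D_t\subseteq B_t\subseteq C_t\subseteq A_t$. The sequence
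$$0\to C/D\to A/D\oplus C/B\to A/B\to0,$$
with maps $c\mapsto(c,c)$ and $(a,c)\mapsto a-c$, is exact and has the required barcodes.

For the converse, let $0\to K\to M\to Q\to0$ be the given sequence. Write $M=M'\oplus M''\oplus M^0$, where the bars of $M'$ and $M''$ are matched to those of $\mu'$ and $\mu''$, and the bars of $M^0$ are unmatched.

For any module $X$, put $\Phi X=\operatorname{im}(X_\tau\to X_{\tau+1})$. This space contains two families of subspaces:

- the *birth* subspaces, the images of $X_{i+1/2}$ for integers $i<\tau$;
- the *death* subspaces, the kernels of $\Phi X\to X_{j+1/2}$ for integers $j>\tau+1$.

The functor $\Phi$ is additive, and morphisms respect these subspaces. It annihilates the unmatched bars, which have length less than $1$. Matched endpoints move by less than $1/2$. Hence for $X=Q,K,M',M''$, the birth and death subspaces form two flags in $\Phi X$, with relative positions $P_{AB},P_{CD},P_{AD},P_{CB}$ respectively. In particular, these four spaces have the same dimension, and $\Phi M=\Phi M'\oplus\Phi M''$.

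Let $i=\max I_A$. The map $M_{i+1/2}\to Q_{i+1/2}\to\Phi Q$ is onto, and the image of $M_{i+1/2}$ in $\Phi M$ is $\Phi M'$. So $\Phi M'\to\Phi Q$ is an isomorphism.

Let $j=\max I_B$. The map $\Phi K\to K_{j+1/2}\to M_{j+1/2}$ is injective, while $\Phi M''$ maps to zero in $M_{j+1/2}$. So $\Phi K\to\Phi M'$ is an isomorphism.

The two composites
$$\Phi K\to\Phi M'\to\Phi Q\qquad\text{and}\qquad\Phi K\to\Phi M''\to\Phi Q$$
sum to zero. Hence all four arrows are isomorphisms. They identify the four spaces up to a sign, which does not affect subspaces.

The arrow $\Phi M'\to\Phi Q$ carries each birth subspace into the corresponding birth subspace. The two have the same dimension, because $P_{AD}$ and $P_{AB}$ have the same marginal sums on $I_A$. So the two birth flags coincide; call this flag $A$. In the same way, $K$ and $M''$ share a birth flag $C$, the modules $M''$ and $Q$ share a death flag $B$, and $K$ and $M'$ share a death flag $D$. These four flags realize $P$. ∎

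### 5.2 Encoding a Linear System

We list every equation twice, putting $E_{\ell+e}=E_e$ for $e\le\ell$. The first copy will give an upper bound on the sum, and the second a lower bound. For $e\le \ell$, define
$$\sigma(e)=2,\qquad h_e=|E_e|-c_e,\qquad \sigma(\ell+e)=1,\qquad h_{\ell+e}=c_e .$$
For a variable $v$, let $e_1<\dots<e_k$ be the indices $e\in[2\ell]$ with $v\in E_e$. These depend on $v$, and $k=k(v)\ge2$.

The index sets, ordered lexicographically, are
$$I_A=I_D=[2\ell]\times[2],\qquad I_B=\{(v,i)\mid v\in[m],\ i\in[k(v)]\},\qquad I_C=[m]\times[2].$$
The matrices have the following entries, and are zero elsewhere.

- $P_{AB}$ is $1$ at $\big((e_i,1),(v,i)\big)$ and at $\big((e_i,2),(v,i+1)\big)$, for all $v$ and $i\in[k]$. Here $(v,k+1)$ means $(v,1)$.
- $P_{CB}$ is $1$ at $\big((v,j),(v,i)\big)$, for all $v$, $j\in[2]$ and $i\in[k]$.
- $P_{CD}$ is $1$ at $\big((v,\sigma(e)),(e,1)\big)$ and at $\big((v,3-\sigma(e)),(e,2)\big)$, whenever $v\in E_e$.
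- $P_{AD}$ is $h_e$ at $\big((e,j),(e,j)\big)$ and $|E_e|-h_e$ at $\big((e,j),(e,3-j)\big)$, for all $e$ and $j\in[2]$.

The marginal sums are $|E_e|$ on $I_A$ and $I_D$, they are $2$ on $I_B$, and they are $k(v)$ on $I_C$. So $P$ is a quadrilateral. The entries of each matrix sum to $4\sum_{e\le\ell}|E_e|$.

**Lemma 5.3.** *The quadrilateral $NP$, obtained by multiplying all four matrices by $N$, is realizable if and only if condition (i) of Theorem 5.1 holds.*

*Proof.* Suppose that $z$ satisfies (i). We define four flags by assigning levels to the vectors of a basis. For each $v$, take $N$ copies of a set of vectors $a_1,b_1,\dots,a_k,b_k$.

- The vector $a_i$ has $A$-level $(e_i,1)$ and $B$-level $(v,i)$.
- The vector $b_i$ has $A$-level $(e_i,2)$ and $B$-level $(v,i+1)$.
- In $z_v$ of the copies, the $a_i$ have $C$-level $(v,1)$ and the $b_i$ have $C$-level $(v,2)$. In the other copies these two levels are exchanged.
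- A vector with $A$-level $(e,\cdot)$ and $C$-level $(v,j)$ has $D$-level $(e,1)$ if $j=\sigma(e)$, and $(e,2)$ otherwise.

By construction, three of the relative positions are $NP_{AB}$, $NP_{CB}$ and $NP_{CD}$. The number of vectors whose $A$-level and $D$-level are both $(e,1)$ is $\sum_{v\in E_e}(N-z_v)$ for $e\le\ell$, and $\sum_{v\in E_e}z_v$ for $e>\ell$. In both cases it is $Nh_e$. The marginal sums now give $\operatorname{pos}(A,D)=NP_{AD}$.

Conversely, suppose that $A,B,C,D$ realize $NP$. We proceed in four steps.

*Step 1: the unknowns.* Since $P_{CB}$ and $P_{AD}$ are block diagonal, we have equalities of subspaces
$$V_v:=B_{(v,k(v))}=C_{(v,2)},\qquad U_e:=A_{(e,2)}=D_{(e,2)}.$$
Put $V_0=U_0=0$, and let $y=\operatorname{pos}(A,C)$. Consider the $2\times2$ block of $y$ with rows $(e,1),(e,2)$ and columns $(v,1),(v,2)$.

Its row sums are entries of the relative position of $A$ and the flag $(V_v)_v$, so they can be computed from $NP_{AB}$. Its column sums are entries of the relative position of $(U_e)_e$ and $C$, so they can be computed from $NP_{CD}$. All these sums are $N$ if $v\in E_e$, and $0$ otherwise. For $v\in E_e$, the block is therefore
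$$\begin{pmatrix}z_{v,e}&N-z_{v,e}\\ N-z_{v,e}&z_{v,e}\end{pmatrix}$$
for an integer $z_{v,e}\in\{0,\dots,N\}$.

*Step 2: monotonicity.* Fix $v$ and work in $V_v/V_{v-1}$. Let $A^i$, $B^i$ and $L$ be the subspaces induced by $A_{(e_i,1)}$, $B_{(v,i)}$ and $C_{(v,1)}$.

Choose a basis adapted to the flags induced by $A$ and $B$. By the definition of $P_{AB}$, the space $B^i$ is spanned by $A^i$ together with the basis vectors of $A$-level $(e_k,2)$. These vectors lie in no $A^j$. Hence $A^{i+1}\subseteq B^{i+1}$ and $A^{i+1}\cap B^i=A^i$ for $i<k$, which gives an injection
$$\frac{L\cap A^{i+1}}{L\cap A^i}\hookrightarrow\frac{L\cap B^{i+1}}{L\cap B^i}.$$
By Step 1, the left side has dimension $(N-z_{v,e_i})+z_{v,e_{i+1}}$. By the definition of $P_{CB}$, the right side has dimension $N$. Thus
$$z_{v,e_1}\ge z_{v,e_2}\ge\dots\ge z_{v,e_k}.\tag{3}$$

*Step 3: the bounds.* Fix $e\in[2\ell]$ and work in $U_e/U_{e-1}$. Let $X$ and $Y$ be the images of $A_{(e,1)}$ and $D_{(e,1)}$. By the definition of $P_{AD}$, we have $\dim(X\cap Y)=Nh_e$.

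For a subspace $Z$ and $c\in I_C$, let $Z[c]$ be the jump at $c$ in the dimension of the intersection of $Z$ with the flag induced by $C$. These jumps sum to $\dim Z$, and $Z\subseteq Z'$ implies $Z[c]\le Z'[c]$. We have
$$X[c]=y\big((e,1),c\big),\qquad Y[c]=NP_{CD}\big(c,(e,1)\big).$$
The second number vanishes unless $c=(v,\sigma(e))$ with $v\in E_e$. Therefore
$$Nh_e=\sum_c(X\cap Y)[c]\le\sum_{v\in E_e}y\big((e,1),(v,\sigma(e))\big).$$
Applying this to $e$ and to $\ell+e$, for $e\le\ell$, gives
$$\sum_{v\in E_e}z_{v,e}\ \le\ Nc_e\ \le\ \sum_{v\in E_e}z_{v,\ell+e}.\tag{4}$$

*Step 4: the solution.* By (3), we have $z_{v,e}\ge z_{v,\ell+e}$. So both inequalities in (4) are equalities, and $z_{v,e}=z_{v,\ell+e}$ whenever $e\le\ell$ and $v\in E_e$. If $e,e'\le\ell$ both satisfy $v\in E_e\cap E_{e'}$, then (3) gives $z_{v,e}\ge z_{v,\ell+e'}=z_{v,e'}$. By symmetry, $z_{v,e}=z_{v,e'}$. These common values $z_v$ satisfy (i). ∎

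*Proof of Theorem 5.1.* Let $(\kappa,\mu,\nu)$ be the triple attached to $P$ in Section 5.1. The triple attached to $NP$ is $(N\kappa,N\mu,N\nu)$. By Lemmas 5.3 and 5.2, (i) implies (ii), and (iii) implies (i). Clearly (ii) implies (iii). ∎

## 6 Saturation and Complexity

### 6.1 Barcodes

**Corollary 6.1 (Failure of Saturation).** *For every $k\ge1$, there is a triple of barcodes whose $N$-fold multiple is realizable if and only if $k$ divides $N$.*

*Proof.* Apply Theorem 5.1 with $m=\ell=k+1$, $E_e=[m]\setminus\{e\}$ and $c_e=1$. The only real solution of the equations is $z_v=N/k$ for all $v$. ∎

For $k=2$, this gives modules $K,M,Q$ with $24$, $48$ and $24$ bars, such that $M\oplus M$ is an extension of $Q\oplus Q$ by $K\oplus K$, but $M$ is not an extension of $Q$ by $K$. In particular, no family of inequalities of the form (2) characterizes realizability. The integrality condition in Theorem 3.2 cannot be dropped.

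**Corollary 6.2.** *Deciding whether three barcodes, listed bar by bar, are realizable is NP-complete. It remains NP-hard, for barcodes with integer endpoints, to distinguish realizable triples from triples at bottleneck distance at least $1/2$ from every realizable triple.*

*Proof.* By Theorem 3.2 and Remark 3.5, a hive is a certificate of polynomial size. With $N=1$ and all $c_e=1$, condition (i) of Theorem 5.1 is the NP-complete problem Exact Cover [17]. ∎

Equivalently, nonvanishing of Ringel's Hall polynomials [21] is NP-complete for the equioriented quivers of type $A$.

### 6.2 Hecke Algebras

Let $(T_w)$ be the standard basis of the Iwahori–Hecke algebra of the symmetric group $\mathfrak S_d$, and write
$$T_uT_v=\sum_w c_{u,v}^w(q)\,T_w .$$
Identify permutations with relative positions of complete flags. By Iwahori's theorem [16], if $q$ is a prime power and $F,H$ are complete flags in $\mathbb F_q^d$ with $\operatorname{pos}(F,H)=w$, then $c_{u,v}^w(q)$ counts the complete flags $G$ with $\operatorname{pos}(F,G)=u$ and $\operatorname{pos}(G,H)=v$.

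**Corollary 6.3.** *Given $d$ and $u,v,w\in\mathfrak S_d$, it is NP-complete to decide whether the polynomial $c_{u,v}^w$ is nonzero.*

*Proof.* The polynomial is nonzero if and only if complete flags with these three relative positions exist over some finite field. By Proposition 3.4, this condition is the same over every field, and an admissible array certifies it. So the problem is in NP.

For hardness, let $(\kappa,\mu,\nu)$ be a triple of barcodes, and put $d=|\mu|$. By the proof of Theorem 3.2 and Remark 3.5, the triple is realizable if and only if there are flags $F,G,H$ in a space of dimension $d$ such that:

- $\operatorname{pos}(G,H)$, $\operatorname{pos}(F,H)$ and $\operatorname{pos}(F,G)$ are upper triangular;
- their entries above the diagonal are $\kappa$, $\mu$ and $\nu$;
- $\operatorname{pos}(F,H)$ has zero diagonal.

The other two diagonals are then determined, because $\operatorname{pos}(F,H)$ has the same row sums as $\operatorname{pos}(F,G)$ and the same column sums as $\operatorname{pos}(G,H)$. If a diagonal entry is negative, or the marginal sums for $G$ disagree, we output a fixed negative instance.

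Otherwise, each of the three matrices specifies a double coset of Young subgroups in $\mathfrak S_d$. Let $u,v,w$ be the longest elements of the double cosets for $(F,G)$, $(G,H)$ and $(F,H)$. They can be computed in polynomial time.

Work over an algebraically closed field. The complete flags refining a given flag form an irreducible variety. For two given flags, the pairs of refinements whose relative position is the longest element of the double coset form a dense open set. Three dense open conditions can be met at once, so any flags $F,G,H$ as above have refinements in relative positions $u,v,w$. Conversely, complete flags in these positions coarsen to flags as above.

Thus $(\kappa,\mu,\nu)$ is realizable if and only if $c_{u,v}^w\ne0$, and Corollary 6.2 applies. ∎
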